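\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\scri}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\lb}{\bar\lambda}
\newcommand{\uc}{\underline{c}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{Conformal geodesics on rotating black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
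We prove that every rotating sub--extremal Kerr space--time carries global
conformal Gauss coordinates. A smooth congruence of time--like conformal
geodesics foliates the maximal globally hyperbolic extension, and reaches the
past and future null infinity of one end without caustics. Earlier theorems of
this kind for black holes, starting with that of Friedrich for the Schwarzschild
metric, rely on spherical symmetry and on solving for the curves by quadratures.
We also show that the conformal geodesic flow of the Kerr metric, and already that
of the Schwarzschild metric, contains horseshoes. Our congruence is obtained
without integrating the flow, by deforming a principal null congruence.
\end{abstract}
\maketitle

\section{Introduction}
Gauss coordinates are obtained by following time--like geodesics away from a
Cauchy hypersurface. They tend to break down, because curvature focuses
geodesics, and they never reach null infinity. Conformal Gauss coordinates
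\cite{FS,F95} use conformal geodesics instead. In this gauge the conformal factor
is known before the Einstein equations are solved, null infinity has a prescribed
coordinate location, and all evolution equations other than the Bianchi identity
become ODEs \cite{F95,F98}. These advantages last for as long as the curves do not
form caustics.

Let $(M,g)$ be a vacuum space--time of signature $(-+++)$. A time--like curve with
proper time $s$ and unit tangent $u$ is a conformal geodesic if
\begin{equation}\label{circ}
\nabla_u u=\kappa n,\qquad \nabla_u n=\kappa u,
\end{equation}
where $n$ is a unit vector orthogonal to $u$, and $\kappa\geq0$ is a constant.
As in \cite{DT} we call these curves {\em circles}, and we call $\rho=1/\kappa$
the radius. If $\kappa>0$, then a conformally preferred parameter and its
conformal factor are
\[
T=\tanh(\kappa s/2),\qquad \Theta=\frac{dT}{ds}=\frac{\kappa}{2}(1-T^2).
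\]
Given data $(u,n,\kappa)$ along a Cauchy hypersurface $\Sigma$, let $\GG(T,p)$ be
the point with parameter $T$ on the circle which starts at $p\in\Sigma$. Where
$\GG$ is a diffeomorphism, $(T,p)$ are conformal Gauss coordinates.

Friedrich \cite{F03} proved that such coordinates exist globally on the
Schwarzschild--Kruskal space--time, null infinity included, and asked how robust
this phenomenon is. There are analogous results for the exterior of
Reissner--Nordstr\"om black holes in a range of charges \cite{LV}, and for
spherically symmetric metrics with a cosmological constant \cite{GGV}. In all
these works the curves are radial and are given by quadratures, and caustics are
governed by one scalar equation. For the Kerr metric the only earlier evidence
known to us is the numerical work of Zengino\u{g}lu \cite{Zen}.

One could hope to treat the Kerr metric by integrating (\ref{circ}). Dunajski and
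Tod \cite{DT} used conformal Killing--Yano tensors to integrate the conformal
geodesic flow of the anti--self--dual Taub--NUT instanton. The Schwarzschild
metric also has first integrals of this type \cite{Tod}, but too few of them, and
its integrability was left undecided in \cite{Tod,DT}. We shall show that the flow
is chaotic, and that global conformal Gauss coordinates exist all the same.

From now on $M$ is the maximal globally hyperbolic extension of the Kerr metric
with mass $m$ and rotation parameter $a$. It consists of two exteriors, the black
and white hole regions $r_-<r<r_+$, and the horizons between them. Let $\Sigma$ be
the Cauchy hypersurface $t=0$ through the bifurcation sphere, and let $\scri^\pm$
be the null infinities of the right exterior.

\begin{theo}\label{main}
Let $0<|a|<m$. There exist smooth axisymmetric data on $\Sigma$, with $\kappa>0$,
such that
\begin{itemize}
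\item[(a)] $\GG$ is a diffeomorphism from its domain, an open subset of
$(-1,1)\times\Sigma$, onto $M$.
\item[(b)] $\GG$ extends, along open subsets of $T=\pm1$, to a diffeomorphism onto
$M\cup\scri^+\cup\scri^-$, and $\Theta^2g$ extends to a smooth metric on this
manifold.
\item[(c)] For large $r$ in the right end, $u$ is normal to $\Sigma$, and
$\kappa n=2\nabla r/r$.
\end{itemize}
There also exist data with $u$ normal to $\Sigma$ everywhere, for which (c) holds,
and (a), (b) hold for $T\geq0$ with $M$ replaced by the future of $\Sigma$.
\end{theo}

The data in (c) are those used by Friedrich. The rotation is not assumed to be
small. Our statement is weaker than that of \cite{F03} in two respects. The null
infinity of the second end is not attached, and the congruence which covers both
the past and the future is in general only transverse to $\Sigma$ (this is all that
the gauge requires, see e.g. \cite{Paetz}).

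\begin{theo}\label{chaos}
Let $|a|<m$, with $a=0$ allowed. The circles of acceleration $\kappa$ in the
equatorial plane, modulo time translations and rotations, define a flow on a
four--manifold with the conformal Killing--Yano first integral $Q$ given by
(\ref{Q}). If $Q_0<1$ is close enough to $1$, then for all sufficiently small
$\kappa>0$ the flow on the three--manifold $Q=Q_0$ has a hyperbolic periodic orbit
with a transverse homoclinic orbit. It therefore contains a horseshoe of positive
topological entropy, and has no non--constant analytic first integral on a
connected neighbourhood of these orbits.
\end{theo}

The idea behind Theorem \ref{main} is that a circle of small radius turns quickly,
and then follows a null geodesic. We aim the circles along the outgoing principal
null congruence, which has no caustics. The difficulty comes from the circles which
separate escape from capture. They stay near the horizon forever, and nearby
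circles leave it in three unstable directions whose growth rates coincide as
$\rho\to0$. A deviation from the principal direction can therefore accumulate over
arbitrarily long times. We compute how the triple eigenvalue splits, and find that
one eigenvector tends to the principal direction. The data are then adjusted so as
to excite this eigenvector alone.

In \S\ref{sec2} we write (\ref{circ}) in a form which is regular at $\rho=0$ and
at null infinity. In \S\ref{sec3} we deal with the circles which start away from
the bifurcation sphere. The trapped circles and the eigenvector are constructed in
\S\ref{sec4}. Theorem \ref{main} is proved in \S\ref{sec5}, and Theorem \ref{chaos}
in \S\ref{sec6}. Appendix A contains an estimate for orbits passing near a saddle.

\section{Conformal geodesics on vacuum space--times}\label{sec2}
Our curvature convention is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. If $\xi$ is
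a Killing vector, then the skew endomorphism $F=\nabla\xi$ satisfies
$\nabla_XF=R(X,\xi)$.

\subsection{The null form of the equations}
Along a circle set
\[
\ell=\tfrac12e^{-\kappa s}(u+n),\qquad k=\tfrac12e^{\kappa s}(u-n),\qquad
\lambda=\rho e^{\kappa s},\qquad \ep=\rho^2 .
\]
Then (\ref{circ}) becomes
\begin{equation}\label{null}
\frac{dx}{d\lambda}=\ell+\frac{\ep}{\lambda^2}\,k,\qquad
\nabla_\lambda\ell=\nabla_\lambda k=0 .
\end{equation}
The phase space $\PP$ is the nine--manifold of triples $(x,\ell,k)$, with $\ell,k$
future--pointing null vectors such that $g(\ell,k)=-1/2$. The future half of the
circle is $\lambda\geq\rho$. The past half is treated by reversing time and
replacing $(\ell,k)$ by $(-k,-\ell)$.

With $\sigma=\log\lambda$, $L=\lambda\ell$ and $K=k/\lambda$ the system is
autonomous:
\begin{equation}\label{auto}
\frac{dx}{d\sigma}=L+\ep K,\qquad \nabla_\sigma L=L,\qquad \nabla_\sigma K=-K .
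\end{equation}
This is a vector field $\XX_\ep$ on $\PP$. It is invariant under isometries and
affine in $\ep$, and the orbits of $\XX_0$ project to null geodesics.

Put $\lb=\lambda-\rho$ and $q=\rho/(\rho+\lb)$, so that the coefficient of $k$ in
(\ref{null}) is $q^2$.

\begin{lemma}\label{gron}
Consider (\ref{null}) for a compact set of initial values at $\lb=0$, on a bounded
interval of $\lb\geq0$ on which the solutions stay in a compact set.
\begin{itemize}
\item[(i)] As $\rho\to0$ the solution map and its inverse converge, with all
derivatives with respect to the initial values, to those for $\ep=0$. If $g$ is
analytic, then the convergence is uniform on a complex neighbourhood.
\item[(ii)] The solution and its first derivatives with respect to the initial
values and to $\rho$ are bounded, and depend continuously on the initial values and
on $g$, uniformly in $0<\rho\leq1$.
\end{itemize}
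\end{lemma}
\pf We have $0\leq q^2\leq1$, $\int_0^\infty q^2d\lb=\rho$ and
$\int_0^\infty|\p_\rho q^2|d\lb=1$. Apply the Gronwall inequality to (\ref{null}) and
to its variational equations. \eop

\subsection{Null infinity}
The conformally invariant form of the equations \cite{FS} involves the tangent
vector $v=dx/d\tau$ and a one--form $b$:
\begin{equation}\label{FS}
\nabla_vv=-2b(v)v+g(v,v)b^\sharp,\qquad
\nabla_vb=b(v)b-\tfrac12|b|^2v^\flat+\mathsf{P}(v,\cdot),
\end{equation}
where $\mathsf P$ is the Schouten tensor. Under $\hat g=\Omega^2g$ the one--form
changes to $\hat b=b-d\Omega/\Omega$. In vacuum every solution of (\ref{auto}),
including those with $\ep=0$, gives a solution of (\ref{FS}) by
\[
\tau=-1/\lambda,\qquad v=\lambda(L+\ep K),\qquad b=2K^\flat .
\]
As $b(v)=1/\tau$, we find
\begin{equation}\label{bv}
\hat b(v)=-\frac{d}{d\tau}\log|\Omega/\tau| .
\end{equation}

\begin{lemma}\label{scri}
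Let $\hat g$ be smooth across $\scri^+$, with defining function $\Omega$. Suppose that
for some solution of (\ref{auto}) the curve $x(\tau)$ extends smoothly to $\tau=0$,
and meets $\scri^+$ transversally there. Then the same is true for all nearby
solutions, also if $\ep$ and the vacuum conformal metric are changed slightly. Up to
and including $\tau=0$ these solutions depend smoothly on their initial values, and
$\Omega/\tau$ is smooth and non--zero.
\end{lemma}
\pf By (\ref{bv}) the function $\hat b(v)$ is smooth up to $\tau=0$. The second
equation in (\ref{FS}) for $\hat g$, together with its consequence
\[
\frac{d}{d\tau}|\hat b|^2=\hat b(v)|\hat b|^2+2\hat{\mathsf P}(v,\hat b^\sharp),
\]
is then a linear system for $(\hat b,|\hat b|^2)$ with smooth coefficients. So
$(x,v,\hat b)$ extends through $\tau=0$ as a solution of the regular system
(\ref{FS}) for $\hat g$, and nearby solutions do as well. Integrating (\ref{bv}) along
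them gives the claim about $\Omega/\tau$. \eop

\section{Circles on Kerr and the principal null congruence}\label{sec3}
\subsection{The Kerr metric}
We recall the facts we need from \cite{ON} (for global hyperbolicity see also
\cite{GHW}). In Kruskal--Boyer--Lindquist coordinates $M=\R^2\times S^2$, with points
$(U,V,y)$. The metric is analytic, and $r$ is an analytic function of $UV$ with negative
derivative, equal to $r_+$ at $UV=0$. The right exterior is $U<0<V$. The hypersurface
$\Sigma$ is $U=-V$. We use the coordinate $X=V$ on it, and write $\BB=\{X=0\}$ for the
bifurcation sphere.

The Killing vectors $\chi=V\p_V-U\p_U$ and $\p_\phi$ have flows $\beta_\sigma$ and
$R_\phi$. The reflection
\[
\iota:(U,V,\theta,\phi)\mapsto(-V,-U,\theta,-\phi)
\]
is an isometry. Each point of the exterior off the axis is fixed by a conjugate of
$\iota$, whose $(-1)$--eigenspace is spanned by $\chi$ and $\p_\phi$.

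There is an analytic, nowhere vanishing, future--pointing null geodesic vector field $N$
on $M$, which is tangent to the level sets of $U$ and is parallel to $\p_V$ on $U=0$. It
is a repeated principal null direction, that is
\begin{equation}\label{rep}
R(N,Y)N\wedge N=0\quad\mbox{for all }Y .
\end{equation}
The other principal direction is $\underline N=-\iota_*N$. On each of the regions $U<0$
and $U>0$ there are outgoing Kerr coordinates $(t_-,r,y_-)$ in which $N=-U\p_r$, and
$t_-$ is a negative multiple of $\log|U|$ up to a constant. For $U>0$ these coordinates
extend the metric across $r=r_-$. For $U<0$ and $\Omega=1/r$ they extend $\Omega^2g$
across $\scri^+=\{\Omega=0\}\cong\R\times S^2$, and the extension is analytic in $(m,a)$
down to $m=a=0$.

Let $\NN\subset\PP$ be the submanifold on which $L$ is parallel to $N$. It is invariant
under $\XX_0$, $\beta_\sigma$ and $R_\phi$.

\subsection{Regular congruences}
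A three--parameter family of solutions of (\ref{auto}) sweeps out a four--manifold in
$\PP\times\R$, the last coordinate being $\ep$. We call the family {\em regular} at a
point if the tangent plane of this four--manifold projects isomorphically to $T_xM$. This
says that there is no caustic at the point. On $\scri^+$ we use the same definition with
$\tau$ as the parameter.

A curve of the family is {\em good} from a given point on if it ends transversally on
$\scri^+$ or on $r=r_-$, and the family is regular at the given point, at all later points,
and at the end point. This property depends only on the point of $\PP\times\R$ and on the
tangent plane there.

\begin{lemma}\label{open}
Being good is an open condition on the point, on the tangent plane, and on $(m,a)$. It holds
if $\ep=0$, the family lies in $\NN$ and is regular at the given point, and $U\neq0$. The curve
then ends on $\scri^+$ if $U<0$, and on $r=r_-$ if $U>0$.
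\end{lemma}
\pf Openness follows from smooth dependence on initial values over a compact parameter
interval, using Lemma \ref{scri} at $\scri^+$. A regular family in $\NN$ consists of the
coordinate lines of $r$, labelled by $(t_-,y_-)$. On each of them $r$ is an affine function of
$\lambda$. So if $U<0$, then $\Omega$ is a fractional linear function of $\tau$ with a simple
zero at $\tau=0$. \eop

\subsection{Circles of small radius}
From now on data on $\Sigma$ are written as $(\ell,k,\rho)$, with $u=\ell+k$ and $n=\ell-k$.

\begin{lemma}\label{small}
Let $C\subset\Sigma$ be compact. Suppose that near $C$ the fields $(\ell,k)$ converge in $C^1$
to fields with $\ell$ parallel to $N$, and that $\rho\to0$ in $C^1$. Then eventually
\begin{itemize}
\item[(i)] the circles from $C$ are regular on any given interval $0\leq\lb\leq\lb_1$ on which
the limiting null geodesics exist;
\item[(ii)] if $C\cap\BB=\emptyset$, then these circles are good. They end on $\scri^+$ if $X>0$,
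and on $r=r_-$ if $X<0$.
\end{itemize}
\end{lemma}
\pf By Lemma \ref{gron} the three Jacobi fields $J_i$ of the family converge uniformly to those
of the null congruence. The Jacobian of $(\lb,p)\mapsto x$ is $D_1+q^2D_2$, where
\[
D_1=\mathrm{vol}(\ell,J_1,J_2,J_3),\qquad D_2=\mathrm{vol}(k,J_1,J_2,J_3).
\]
The limit of $D_1$ has no zeros, as $N$ is a vector field transverse to $\Sigma$. We may take it
to be positive. The function $D_2$ is bounded. It is positive on a fixed interval
$0\leq\lb\leq\lb_2$, since $k$ is future--pointing and $\Sigma$ is space--like. For
$\lb\geq\lb_2$ we have $q\to0$. This proves (i). To obtain (ii) apply Lemma \ref{open} at a small
fixed $\lb_1>0$. \eop

\subsection{Circles near spatial infinity}
\begin{lemma}\label{far}
For every $C$ there is an $R$ with the following property. Let $p$ be a point of the right end
with $r(p)\geq R$. Suppose that at $p$, in an asymptotically Cartesian frame, $\ell$ and $k$
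differ from $\frac12(\p_t\pm\p_r)$ by at most $C/r$ and their first derivatives by at most
$C/r^2$, and that
\[
0<\rho\leq2r/3,\qquad|d\rho|\leq2/3 .
\]
Then the circle from $p$ is good, and it reaches $\scri^+$ with $t_-<-r(p)/4$.
\end{lemma}
\pf Rescale lengths so that $r(p)=1$, and translate $t_-$ so that $t_-(p)=-1$. As $R\to\infty$ the
metric in outgoing coordinates tends to the Minkowski metric, and the one--jet of $(\ell,k)$ tends
to that of the radial data. In Minkowski space the circle from radius $r_0$ has constant $y$, and
\[
t+r=r_0+\lb,\qquad t-r=-r_0+\frac{\rho\lb}{\rho+\lb}.
\]
The Jacobian of the family is a non--zero multiple of
\[
\frac{\p(t-r,t+r)}{\p(\lb,r_0)}=q^2+1-(1-q)^2\,\frac{\p\rho}{\p r_0}\geq\frac13 .
\]
Moreover
\[
t-r=\rho-r_0+\rho^2\tau,\qquad\Omega=\frac{-2\tau}{1-2(r_0-\rho)\tau+\rho^2\tau^2},
\]
so the family is regular on $\scri^+$ as well. Thus these circles are good from $\lb=1$ on, for the
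whole compact set of values $0\leq\rho\leq2/3$, $|d\rho|\leq2/3$.

By Lemma \ref{gron}(ii) the Kerr solutions and their first derivatives are close to the Minkowski
ones on $0\leq\lb\leq1$, uniformly in $\rho$. This gives regularity on that interval, and Lemma
\ref{open} applies at $\lb=1$. In the original scale $t_-$ starts at $-(1+o(1))r(p)$, and increases
by at most $(2/3+o(1))r(p)$. \eop

\section{Circles near the horizon}\label{sec4}
\subsection{Killing trajectories}
A criterion for a Killing trajectory to be a circle is given in Appendix B of \cite{DT}. We use it in
the form $F^2\xi\wedge\xi=0$. In the Kerr metric these trajectories are known as extremally
accelerated observers \cite{Sem}. We need to know that they form a family which is analytic at the
horizon and on the axis. A family depending on $y\in S^2$ is called axisymmetric if it is equivariant
under $R_\phi$.

\begin{prop}\label{kill}
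For small $|\ep|$ there is an axisymmetric family $\z_\ep(y)=(x,L,K)\in\PP$, with $x=(U,1,y)$, and there
are Killing vectors $\xi=\nu(\chi+\omega\p_\phi)$, such that the $\XX_\ep$--orbit of $\z_\ep(y)$ is its
orbit under $\xi$. Everything is analytic in $(\ep,y)$, and
\[
U=-\ep U_1,\quad U_1>0,\qquad\nu=1+O(\ep),\qquad\omega=O(\ep^2).
\]
At $x$ the endomorphism $F=\nabla\xi$ satisfies
\begin{equation}\label{eig}
\xi=L+\ep K,\qquad FL=L,\qquad FK=-K .
\end{equation}
\end{prop}
\pf At $\BB$ the endomorphism $\nabla\chi$ has eigenvalues $1,-1,0,0$, and it is parallel along the
generators of the horizon $U=0$. Let $\xi=\chi+\omega\p_\phi$ with a small constant $\omega$. Near
$\{U=0,V=1\}$ the endomorphism $F$ then has two null eigenvectors with eigenvalues close to $\pm1$. The
vector $\xi$ lies in their span if $F^2\xi\wedge\xi=0$.

Put $w=r-r_+$ and $z=\cos\theta$. There are analytic functions $A_i(w,z)$, with $A_0,A_2>0$, such that
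\[
g(\chi,\chi)=-wA_0,\qquad g(\chi,\p_\phi)=w(1-z^2)A_1,\qquad g(\p_\phi,\p_\phi)=(1-z^2)A_2 .
\]
Set $P_1=g(\xi,\xi)$ and $P_2=g(\xi,\p_\phi)$. In the exterior and off the axis, the reflection symmetry
shows that $F^2\xi$ lies in the span of $\xi$ and $\p_\phi$. Since $F\xi=-\frac12\nabla P_1$ and
$F\p_\phi=-\frac12\nabla P_2$, the condition $F^2\xi\wedge\xi=0$ follows there from $P_1\neq0$ and
\begin{equation}\label{ext}
P_1\,g(\nabla P_1,\nabla P_2)=P_2\,g(\nabla P_1,\nabla P_1).
\end{equation}
Here
\[
g(\nabla P_i,\nabla P_j)=\frac{w(r-r_-)\,\p_wP_i\,\p_wP_j+(1-z^2)\,\p_zP_i\,\p_zP_j}{r^2+a^2z^2}.
\]
After differentiating, substitute $\omega=w\varpi$. With $A_3=(r-r_-)/(r^2+a^2z^2)$, the two sides of
(\ref{ext}) are
\[
w^2(1-z^2)\big(A_3A_0^2A_1+O(w)\big)\quad\mbox{and}\quad
w^2(1-z^2)\big(A_3A_0^2(A_1+\varpi A_2)+O(w)\big),
\]
with analytic remainders. So (\ref{ext}) has an analytic solution $\varpi(w,z)=O(w)$. By analytic
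continuation $F^2\xi\wedge\xi=0$ holds for this solution also on the axis, and for $w\leq0$.

Multiply $\xi$ by a constant $\nu=1+O(w)$ so that the eigenvalues become $\pm1$. There are then unique
$L,K,\ep$ which satisfy (\ref{eig}) and $g(L,K)=-1/2$. We have $\ep=-g(\xi,\xi)=wA_0+O(w^2)$, so $\ep$ can
replace $w$ as a parameter. If $L$ and $K$ are Lie--dragged along $\xi$, then $\nabla_\xi L=FL=L$ and
$\nabla_\xi K=FK=-K$, which is (\ref{auto}). \eop

\subsection{The unstable eigenvalues}
Fix $(\ep,y)$, lift $\xi$ to $\PP$, and set $f=\XX_\ep-\xi$. This vector field vanishes at $\z_\ep(y)$, and
the flow of $\XX_\ep$ is the flow of $f$ composed with isometries.

Let $\Pi$ be the plane orthogonal to $L$ and $K$, and let $\perp$ denote the projection on it. Write the
covariant components of a tangent vector to $\PP$ as
\[
\delta x=J=j_LL+j_KK+j,\qquad\delta L=\gamma L+c,\qquad\delta K=-\gamma K+\uc,\qquad j,c,\uc\in\Pi .
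\]
Varying (\ref{auto}) gives
\[
\nabla_\sigma J=\delta L+\ep\,\delta K,\qquad\nabla_\sigma\delta L=\delta L+SL,\qquad
\nabla_\sigma\delta K=-\delta K+SK,
\]
where
\[
S=R(\xi,J)=h\,R(L,K)+R(L+\ep K,j),\qquad h=j_K-\ep j_L .
\]
In a Lie--dragged frame $\nabla_\sigma=d/d\sigma+F$. The linearisation of $f$ is therefore
\begin{equation}\label{lin}
\begin{aligned}
j_K'&=j_K-\ep\gamma,&c'&=(1-F)c+(SL)^\perp,\\
\gamma'&=-2g(SL,K),&j'&=-Fj+c+\ep\uc,\\
j_L'&=-j_L+\gamma,\qquad&\uc'&=-(1+F)\uc+(SK)^\perp .
\end{aligned}
\end{equation}
If $\ep=0$, then $F$ vanishes on $\Pi$. By (\ref{rep}) we also have $(SL)^\perp=0$, and
$g(R(L,j)L,K)=g(R(L,K)L,j)=0$. The system is then triangular, and its eigenvalues are $1,0,-1$, each with
multiplicity three. Let $E^u,E^c,E^s$ be the corresponding spectral subspaces, continued to small $\ep$, and
let $E^{cs}=E^c\oplus E^s$. At $\ep=0$
\begin{equation}\label{ecs}
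E^{cs}=\{j_K=0,\ c=0\},\qquad T\NN=\{c=j_Kc_0\},\qquad c_0=(\nabla_KN)^\perp,
\end{equation}
where $N$ is scaled to equal $L$ at $x$. For the second formula note that $N$ is parallel to $\chi$ on the
horizon, so $(\nabla_JN)^\perp=(FJ)^\perp=0$ if $J$ is tangent to the horizon.

The next Proposition is the main step in the proof of Theorem \ref{main}.

\begin{prop}\label{vec}
The system (\ref{lin}) has an eigenvalue $\mu=1+O(\ep)$ with an eigenvector $e$, normalised by $h=1$. Both are
axisymmetric and analytic in $(\ep,y)$, including at $\ep=0$. At $\ep=0$ the vector $e$ is tangent to $\NN$.
\end{prop}
\pf At $\ep=0$ define a number $\mathsf p$, a skew endomorphism $\mathsf Q$ of $\Pi$, and an endomorphism $\Psi$ by
\[
R(L,K)L=\mathsf pL,\qquad\mathsf Qc=(R(L,K)c)^\perp,\qquad\Psi=\mathsf p-\mathsf Q .
\]
Up to non--zero factors $\mathsf p$ and $\mathsf Q$ are the real and imaginary parts of the Weyl scalar
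$\Psi_2=-m/(r-iaz)^3$. So $\Psi$ is invertible. The first Bianchi identity shows that the skew part of
$c\mapsto(R(K,c)L)^\perp$ is $-\mathsf Q/2$. The vanishing of the Ricci tensor shows that its symmetric part is
$\mathsf p/2$. Thus
\begin{equation}\label{c1}
(R(K,c)L)^\perp=\tfrac12\Psi c+O(\ep).
\end{equation}

We next expand $F$ and $N$ at $x$. Follow the geodesic with tangent $K$ from $x$ to $x'=\exp_x(\ep K)$, and
identify the tangent spaces by parallel transport. By (\ref{eig}),
\[
\xi(x')=L+\ep K+\ep FK+O(\ep^2)=L+O(\ep^2).
\]
As $\omega=O(\ep^2)$, this gives $g(\chi,\chi)=O(\ep^2)$ at $x'$. So $x'$ is within $O(\ep^2)$ of the horizon.
On the horizon $N$ is parallel to $\chi$, and the Pfaffian of $\nabla\chi$ vanishes.

The first of these facts shows that $N(x')$ is parallel to $L+O(\ep^2)$. Therefore $N(x)$ is parallel to
$L-\ep c_0+O(\ep^2)$. The second shows that $F(x')=F+\ep R(K,L)+O(\ep^2)$ has Pfaffian $O(\ep^2)$. Since $F$ is
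block diagonal, with eigenvalues $\pm1$ on the span of $L$ and $K$, it follows that
\begin{equation}\label{c2}
F|_\Pi=\ep\mathsf Q+O(\ep^2).
\end{equation}
Now substitute $N=L-\ep c_0+O(\ep^2)$ and $Y=K$ in (\ref{rep}), and project on $\Pi$. Using (\ref{c1}) we find
\begin{equation}\label{c3}
(R(L,K)L)^\perp=\ep\big((R(c_0,K)L)^\perp+\mathsf Qc_0-\mathsf pc_0\big)+O(\ep^2)
=-\tfrac32\ep\Psi c_0+O(\ep^2).
\end{equation}
Finally, the map $j\mapsto(R(L,j)L)^\perp$ is given by the Weyl scalar $\Psi_0$, which has a double zero at a
repeated principal direction. So
\begin{equation}\label{c4}
(R(L,j)L)^\perp=O(\ep^2).
\end{equation}

We look for an eigenvector with $h=1$. Three of the equations (\ref{lin}) give $\gamma=-2g(SL,K)/\mu$,
$j_L=\gamma/(\mu+1)$, and $j_K=1+\ep j_L$, subject to the first of the following conditions. The other three give
the rest:
\[
\mu^2-1=4\ep g(SL,K),\qquad(\mu+F)j=c+\ep\uc,\qquad(\mu+1+F)\uc=(SK)^\perp,
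\]
\begin{equation}\label{last}
(\mu-1+F)c=(SL)^\perp .
\end{equation}
For $c$ in a bounded set, the first line determines $(\mu,j,\uc)$ analytically, with
\[
\mu=1-\ep\mathsf p+O(\ep^2),\qquad j=c+O(\ep).
\]
By (\ref{c1})--(\ref{c4}) equation (\ref{last}) becomes
\[
-\ep\Psi c=-\tfrac32\ep\Psi c_0+\tfrac12\ep\Psi c+O(\ep^2).
\]
After division by $\ep$ this is an analytic equation of the form $\Psi(c-c_0)=O(\ep)$. It has a unique analytic
solution with $c=c_0$ at $\ep=0$. By (\ref{ecs}) the resulting eigenvector is tangent to $\NN$ at $\ep=0$. \eop

\subsection{Leaving the horizon}
We apply Lemma \ref{saddle} of Appendix A to $f$, $\mu$ and $e$. It provides the stable manifold $W^s_\ep(y)$ of
$\z_\ep(y)$, which is three--dimensional, and an affine bundle $\WW_\ep(y)\subset T\PP$ over it whose fibre at
$\z_\ep(y)$ is $e+E^{cs}$. It also provides an invariant curve $Z_\ep(\zeta,y)$ through $\z_\ep(y)$ with tangent $e$.
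All of these are analytic in $(\ep,y)$.

At $\ep=0$ the field $f$ and the vector $e$ are tangent to $\NN$. The curve $Z_0$ can therefore be constructed inside
$\NN$, and by uniqueness it lies in $\NN$.

\begin{prop}\label{leave}
Let $\z^\rho(d,y)\in\PP$ be analytic axisymmetric families which converge, as $\rho\to0$, uniformly on a complex
neighbourhood of $\{0\}\times S^2$. Suppose that the limit lies in $\NN$ and equals $\z_0(y)$ at $d=0$, and that
\begin{equation}\label{tune}
(\z^\rho,\p_d\z^\rho)\big|_{d=0}\in\WW_\ep(y),\qquad\ep=\rho^2 .
\end{equation}
Then there is a $d_1>0$ such that, for all small $\rho$, the forward $\XX_\ep$--orbits of $\z^\rho(d,y)$ with
$|d|\leq d_1$ are regular. Those with $d=0$ stay near the horizon forever, and the others are good. They end on $r=r_-$
if $d>0$. They end on $\scri^+$ if $d<0$, and $t_-\to\infty$ at the end point as $d\to0$.
\end{prop}
\pf Measure $\sigma$ from the points $\z^\rho(d,y)$, and let $\Phi_\sigma$ be the flow of $f$. Set
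\[
G(\sigma,\zeta,y)=\Phi_\sigma\big(\z^\rho(\zeta e^{-\mu\sigma},y)\big).
\]
By Lemma \ref{saddle}, $G-Z_\ep=O(e^{-\sigma/2})$, uniformly in $\rho$ and in complex $(\zeta,y)$ near
$\{0\}\times S^2$. The Cauchy estimates give the same bound for the derivatives in $\zeta$ and $y$. It then holds for the
derivative in $\sigma$ as well, because $\p_\sigma G=f(G)-\mu\zeta\p_\zeta G$.

The orbits of $\XX_\ep$ are $\beta_{\nu\sigma}R_{\nu\omega\sigma}G(\sigma,\zeta,y)$. Introduce the parameters
$\hat\sigma=\nu\sigma$ and $\hat y=R_{\omega\hat\sigma}y$. This is a change of coordinates, as $\nu$ and $\omega$ depend only
on the latitude of $y$. By axisymmetry the family becomes
\[
\beta_{\hat\sigma}\hat G(\hat\sigma,\zeta,\hat y),\qquad\hat G(\hat\sigma,\zeta,\hat y)=G(\hat\sigma/\nu,\zeta,\hat y),
\]
and $\hat G-Z_\ep$ is $O(e^{-\sigma/3})$ together with its first derivatives. Therefore, after applying the isometry
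$\beta_{-\hat\sigma}$, the tangent planes of our family converge as $\sigma\to\infty$ and $\rho\to0$ to those of the family
$\beta_{\hat\sigma}Z_0(\zeta,y)$ at $\hat\sigma=0$.

This limiting family lies in $\NN$. At $\zeta=0$ its tangent plane projects to the span of $\chi$, of $TS^2$, and of a vector
with $j_K=1$, which is transverse to the horizon. So we can fix $\zeta_0>0$ such that the limiting family is regular for
$|\zeta|\leq\zeta_0$, and $U$ has the sign of $\zeta$ there. By Lemma \ref{open} it is good from $\zeta=\pm\zeta_0$ on. By the
same Lemma and compactness, there is a $\sigma_1$ such that, for all small $\rho$, our family is regular where
$\sigma\geq\sigma_1$ and $|\zeta|\leq\zeta_0$, and is good from the points with $\sigma\geq\sigma_1$ and $|\zeta|=\zeta_0$.

On $0\leq\sigma\leq\sigma_1$ our family converges to the family of orbits of $\z^0(d,y)$. This lies in $\NN$. It is regular at
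$d=0$, since (\ref{tune}) gives $j_K=1$ for $\p_d\z^0$. Choose $d_1$ so small that it is regular for $|d|\leq d_1$, and that
$|de^{\mu\sigma_1}|<\zeta_0$ for these $d$. This proves the regularity for small $\rho$.

An orbit with $d=0$ has $\zeta=0$ for all $\sigma$. An orbit with $d\neq0$ reaches $\zeta=\zeta_0\,\mathrm{sign}\,d$ at a time
$\sigma>\sigma_1$, which tends to infinity as $d\to0$. If $d<0$, then its end point is the image under $\beta_{\hat\sigma}$ of a
point in a fixed compact subset of $\scri^+$. Hence $t_-\to\infty$. \eop

\section{Global conformal Gauss coordinates}\label{sec5}
\subsection{Data near the bifurcation sphere}
Fix a small $X_0>0$. At points of $\Sigma$ with $|X|\leq X_0$, parametrise the null directions near $N$ by $\alpha\in T_yS^2$,
analytically and equivariantly, so that $\alpha=0$ corresponds to $N$. Using $\iota$, parametrise those near $\underline N$ by
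$\ua$. We shall use two kinds of data, one for each part of Theorem \ref{main}.
\begin{itemize}
\item[I.] The directions of $\ell$ and $k$ are both prescribed. Their scales are fixed by requiring $n=\ell-k$ to be tangent to
$\Sigma$.
\item[II.] The direction of $\ell$ is prescribed, and $u=\ell+k$ is the unit normal to $\Sigma$. There is no $\ua$ in this case.
\end{itemize}
On $\BB$, with $\alpha=\ua=0$, the two kinds agree, and $\ell,k$ are parallel to $\p_V,\p_U$.

\begin{prop}\label{data}
For each kind of data there is an $X_1>0$ with the following property. For all small constant $\rho$ there are smooth
axisymmetric fields $\alpha,\ua$ supported in $|X|<X_0$, and a sphere $\{X=X_\rho(y)\}$, such that $\alpha,\ua,X_\rho$ tend to
zero in $C^1$ as $\rho\to0$, and
\begin{itemize}
\item[(i)] the future halves of the circles from $|X|\leq X_1$ are regular;
\item[(ii)] those from $X=X_\rho$ stay near the horizon forever, and the others are good;
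\item[(iii)] the latter end on $r=r_-$ if $X<X_\rho$, and on $\scri^+$ if $X>X_\rho$, with $t_-\to\infty$ as $X\downarrow X_\rho$.
\end{itemize}
For data of kind I the time--reversed statements hold too.
\end{prop}
\pf Let $\TT_{\rho,\lambda}:\PP\to\PP$ send the value $(x,\ell,k)$ of a solution of (\ref{null}) at the parameter $\rho$ to its
value $(x,L,K)$ at the parameter $\lambda$. By Lemma \ref{gron} these maps and their inverses converge on complex neighbourhoods as
$\rho\to0$.

{\em The limit $\rho=0$.} Take the data at $(0,y)\in\BB$ with $\alpha=\ua=0$. The null geodesic is a generator of the horizon, and
along it $L=\chi$ and $FK=-K$. So $\TT_{0,\lambda}$ maps these data to a $\beta$--translate of $\z_0(y)$, which equals $\z_0(y)$ for
exactly one value $\lambda=\lambda_0(y)$. The linearisation at this point has three properties.
\begin{itemize}
\item[(1)] The variations of $y$ and $\lambda$ span $E^c$. Indeed they are independent variations through zeros of $f$.
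\item[(2)] The variations of $X$ and $\alpha$ form a basis modulo $E^{cs}$, and those of $\ua$ lie in $E^{cs}$. To see this use
(\ref{ecs}). We have $j_K=-2\lambda g(J,\ell)$, and $g(J,\ell)$ is constant along the generator, so only the variation of $X$ changes
$j_K$. By (\ref{lin}), $c/\lambda=(\delta\ell)^\perp$ is parallel along the generator, so the variations of $\alpha$ give all values
of $c$, and those of $\ua$ give $c=0$.
\item[(3)] A negative multiple of the variation of $X$ lies in $e+E^{cs}$. Indeed this variation and $e$ are both tangent to $\NN$,
and $g(\p_X,\ell)>0$.
\end{itemize}

{\em Data of kind II.} Fix $y$, and require $\TT_{\rho,\lambda}$ to map the data $(p,\alpha)$ into $W^s_\ep(y)$. These are six
equations for the six unknowns $(p,\alpha,\lambda)$. By (1) and (2) they have a non--degenerate solution at $\rho=0$. For small $\rho$
they therefore have a unique nearby solution $p(y),\alpha(y),\lambda(y)$.

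Next consider the variation in which $X$ changes at a rate $\mathsf t$, and $\alpha$ at a rate $\mathsf t\alpha'$. Require its image to
lie in the fibre of $\WW_\ep(y)$. By (2) and (3) this determines $\mathsf t(y)$ and $\alpha'(y)$. As $\rho\to0$ we have $\alpha'\to0$, and
$\mathsf t$ has a negative limit.

{\em Data of kind I.} For $\ep>0$ the orbit of $\z_\ep(y)$ lies in the right exterior. Going backwards it meets $\Sigma$ at a point
$p(y)$, after a time $\sigma_*$ given by $e^{2\nu\sigma_*}=1/(\ep U_1)$. At $p(y)$ set $\ell=L/\rho$ and $k=\rho K$. The acceleration of a
Killing trajectory is orthogonal to $\chi$ and $\p_\phi$, so it is tangent to $\Sigma$, and these data are of kind I. They define
$\alpha(y)$ and $\ua(y)$. They are mapped to $\z_\ep(y)$ by $\TT_{\rho,\lambda(y)}$, where
\[
\lambda(y)=\rho e^{\sigma_*}=\rho\,(\rho^2U_1)^{-1/(2\nu)} .
\]
As $\nu=1+O(\rho^2)$, this has a finite positive limit. By the convergence of $\TT_{\rho,\lambda}^{-1}$ the data tend to data of kind I on
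$\BB$ with $\alpha=\ua=0$, and then $\lambda(y)\to\lambda_0(y)$.

The past of a congruence is the $\iota$--image of the future of the congruence with the reflected data
$(\iota p,-\iota_*k,-\iota_*\ell)$, which are again of kind I. Each Killing trajectory is preserved by a reflection, so the reflected data
agree with the original ones on the sphere formed by the points $p(y)$.

It remains to choose the $X$--derivatives $\alpha',\ua'$ on this sphere. Require that a multiple $\mathsf t$ of the variation in $X$ is mapped
into $e+E^{cs}$, and impose the same condition on the reflected data. These are four linear inhomogeneous equations for $(\alpha',\ua')$. By (2)
and (3), at $\rho=0$ the first two say that $\alpha'=0$, and the other two say that $\ua'=0$. So there is a unique solution for small $\rho$, and
it tends to zero.

{\em Conclusion.} In both cases all the functions of $y$ found above are axisymmetric, by uniqueness. They are holomorphic, and converge
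uniformly, on a fixed complex neighbourhood of $S^2$. The points $p(y)$ form a sphere $X=X_\rho$. On the coordinate line of $X$ through $p(y)$ set
\[
\alpha=\alpha(y)+(X-X_\rho)\alpha'(y),\qquad\ua=\ua(y)+(X-X_\rho)\ua'(y),
\]
and multiply by a fixed cut--off function of $X$ which equals one near $X=0$. Let $\z^\rho(d,y)$ be the image under $\TT_{\rho,\lambda(y)}$ of the
data at the point $X=X_\rho+d\,\mathsf t(y)$ of this line. This family satisfies the hypotheses of Proposition \ref{leave}, which deals with
$\lambda\geq\lambda(y)$. Lemma \ref{small}(i) deals with $\lambda\leq\lambda(y)$. For kind I the same applies to the reflected data. \eop

\subsection{Proof of Theorem \ref{main}}
We treat both kinds of data together. For kind I each statement about the future is also applied to the reflected data.

{\em Choice of the data.} For $|X|\leq X_0$ use the directions given by Proposition \ref{data}. Elsewhere use the principal directions, except in
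the region $r\geq2R$ of the right end. There interpolate, with a fixed cut--off function of $r/R$, to the directions of
$u\pm\nabla r/|\nabla r|$, where $u$ is the unit normal. These data satisfy the assumptions of Lemma \ref{far} on $(\ell,k)$ with a constant $C$
independent of $R$. Fix $R$ by that Lemma.

Let $\rho$ be a small constant $\rho_0$ on the compact part of $\Sigma$ between $X=-X_0$ and $r=2R$. For $r\geq2R$ continue it so that
$\rho\leq2r/3$ and $|d\rho|\leq2/3$, and so that $\rho=r/(2|\nabla r|)$ for large $r$. This is possible, since the last function is
$r/2+O(1)$ and its gradient has norm $1/2+o(1)$. We have now arranged (c).

In the left end, Lemma \ref{small}(ii) gives numbers $\delta_i>0$ such that the circles from $i\leq-X-X_0\leq i+1$ are good if
$\rho+|d\rho|<\delta_i$ on this set. Choose a smooth function $\varphi(X)>0$, equal to one for $X\geq-X_0$, which satisfies these
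inequalities for all large $i$. For example $\varphi$ can be the integral from $-\infty$ of a non--negative function which decays fast enough.
Put $\rho=\rho_0\varphi$ in the left end.

Now take $\rho_0$ small. Proposition \ref{data} applies to $|X|\leq X_1$, Lemma \ref{far} applies to $r\geq2R$ in the right end, and Lemma
\ref{small}(ii) applies everywhere else. We conclude that $\GG$ is a local diffeomorphism, and that the circles which reach $\scri^+$ are exactly
those from $X>X_\rho$. Since
\[
T=\frac{1+\rho\tau}{1-\rho\tau},\qquad\Theta=\frac{-2\tau}{(1-\rho\tau)^2},
\]
the map $\GG$ extends as a local diffeomorphism to $\{T=1,\ X>X_\rho\}$. By Lemma \ref{scri} the function $\Theta/\Omega$ is smooth and positive
there.

{\em Bijectivity.} Let $C$ be a compact subset of $J^+(\Sigma)$. By global hyperbolicity $J^-(C)\cap J^+(\Sigma)$ is compact, and the causal curves
in it have uniformly bounded length in an auxiliary Riemannian metric. Along the circles from $\Sigma$ to $C$ the parallel vectors $\ell,k$ are
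therefore bounded. They are also bounded away from zero, because $g(\ell,k)=-1/2$. Hence $dx/d\lambda$ is bounded away from zero, and $\lambda$ is
bounded. These solutions stay in a compact subset of $\PP$, so $\GG^{-1}(C)$ is compact. The same holds in the past.

Thus $\GG$ is a proper local diffeomorphism, and so it is a covering map, onto $M$ for kind I and onto $J^+(\Sigma)$ for kind II. A point of
$\Sigma$ has only one preimage, as a time--like curve meets $\Sigma$ only once. This proves (a).

The end point map from $\{X>X_\rho\}$ to $\scri^+\cong\R\times S^2$ is a local diffeomorphism. It is proper, because $t_-\to\infty$ as
$X\downarrow X_\rho$ by Proposition \ref{data}, and $t_-\to-\infty$ as $X\to\infty$ by Lemma \ref{far}. Since $\scri^+$ is simply connected, this map is
a diffeomorphism. This proves (b). \eop

\noindent{\bf Remarks.}
\begin{itemize}
\item The trapped circles form a time--like cylinder on which $r-r_+$ is of order $\rho_0^2$ at late times. It plays the part of the cylinder
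$r=5m/2$ in Friedrich's congruence.
\item The theorem does not say that the data in (c) can be used on the whole of $\Sigma$. Our proof depends on the adjustment made in Proposition
\ref{data}. We also make no claim about $|a|=m$, or about dynamical perturbations of the Kerr metric.
\end{itemize}

\section{Circles on the equatorial plane}\label{sec6}
The equatorial hypersurface is totally geodesic, so a circle with $u$ and $n$ tangent to it stays in it. Let $Y$ be the conformal Killing--Yano
two--form of the Kerr metric which satisfies $\nabla_ZY=Z^\flat\wedge\p_t^\flat$ for all $Z$. If $E=-g(u,\p_t)$, then (\ref{circ}) shows that
\begin{equation}\label{Q}
Q=E-\kappa Y(u,n)
\end{equation}
is constant. This is the first integral of \cite{Tod,DT}. We shall use the Melnikov method, which was applied to perturbed black hole geodesics in
\cite{BC}.

\medskip\noindent{\bf Proof of Theorem \ref{chaos}.}
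Reversing $\phi$ if necessary, assume that $a\leq0$. On the equator the Killing vector $H=\p_\phi+a\p_t$ has length $r$. Put $\Lambda=g(u,H)$, and
let $\psi$ be the angular position of $n$ in the plane orthogonal to $u$, measured so that $g(n,H)=\sqrt{r^2+\Lambda^2}\sin\psi$. Then
\begin{equation}\label{Ldot}
\dot\Lambda=\kappa\sqrt{r^2+\Lambda^2}\,\sin\psi,
\end{equation}
and $g(u,u)=-1$ becomes
\begin{equation}\label{rad}
r^3\dot r^2=(E^2-1)r^3+2mr^2-(a^2+2aE\Lambda+\Lambda^2)r+2m\Lambda^2 .
\end{equation}
If $\kappa=0$, then $n$ is parallel along a geodesic, and Marck's solution \cite{Marck} gives
\begin{equation}\label{psi}
\dot\psi=\pm\frac{E\Lambda+a}{r^2+\Lambda^2}.
\end{equation}

For $E=1$ and $\sqrt\Lambda=\sqrt m+\sqrt{m-a}$ the right hand side of (\ref{rad}) is $2m(r-\Lambda)^2$, and $\Lambda\geq4m$. Its derivative with
respect to $\Lambda$ is $-2r\big(aE+\Lambda(1-2m/r)\big)$. This is negative for $(E,\Lambda)$ near these values and $r>3m$. So if $E=Q_0<1$ is close to
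$1$, there is a value of $\Lambda$ for which
\[
r^3\dot r^2=(1-Q_0^2)(r-r_1)^2(r_2-r).
\]
As $Q_0\to1$ the root $r_1$ has a limit which is at least $4m$, and $(1-Q_0^2)r_2\to2m$. In the $(r,\dot r)$ plane this is a homoclinic loop of a
hyperbolic saddle, and $\dot\psi\neq0$ along it.

Near the loop we can solve (\ref{rad}) for $\Lambda=\Lambda(r,\dot r,E)$. For small $\kappa$ we can also solve $Q=Q_0$ for $E$, so $(r,\dot r,\psi)$ are
coordinates on the level set. With $\psi$ as time, the flow is a periodic perturbation of a planar flow which has the first integral
$I(r,\dot r)=\Lambda(r,\dot r,Q_0)$. We have $\Lambda=I+\kappa\,\p_E\Lambda\,Y(u,n)+O(\kappa^2)$, so (\ref{Ldot}) gives the Melnikov function
\[
\mathcal M(\psi_0)=\int_{-\infty}^{\infty}\Big(\sqrt{r^2+\Lambda^2}\,\sin\psi-\frac{d}{ds}\big(\p_E\Lambda\,Y(u,n)\big)\Big)ds .
\]
The integral is taken along the unperturbed homoclinic orbit which has $\psi=\psi_0$ at $r=r_2$. The integrand is $dI$ applied to the perturbation, and
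$dI$ vanishes at the saddle, so the convergence is exponential. The integrand is linear in $(\cos\psi,\sin\psi)$. Hence
$\mathcal M=\mathrm{Im}(\mathcal Ae^{i\psi_0})$ for some constant $\mathcal A$, and $\mathcal M$ has simple zeros unless $\mathcal A=0$.

Fix a large $r_3$, and let $Q_0\to1$. The contribution of $r\leq r_3$ to $\mathcal M$ stays bounded, because the saddle and these parts of its invariant
manifolds depend smoothly on $Q_0$ up to $Q_0=1$. On $r\geq r_3$ the total derivative contributes bounded terms at $r=r_3$. In this region $\dot r^2$ is
bounded below by a positive multiple of $(1-r/r_2)/r$, so (\ref{psi}) gives
\[
|\psi-\psi_0|\leq C\int_{r_3}^{r_2}\frac{dr}{r^{3/2}\sqrt{1-r/r_2}}\leq\frac{C'}{\sqrt{r_3}}\qquad\mbox{if }r_2\geq2r_3 .
\]
Choose $r_3$ so that the last bound is less than one. Then
\[
\mathcal M(\pi/2)\geq\cos(1)\int_{r\geq r_3}r\,ds-O(1),
\]
which tends to infinity as $Q_0\to1$. So $\mathcal A\neq0$ for $Q_0$ close to $1$.

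By Melnikov's theorem \cite[\S4.5]{GH}, a simple zero of $\mathcal M$ gives a transverse homoclinic orbit for all small $\kappa\neq0$. By the
Smale--Birkhoff theorem \cite[\S5.3]{GH} such an orbit gives a horseshoe, and it excludes non--constant analytic first integrals
\cite[Chapter III]{Moser}. \eop

Theorem \ref{chaos} concerns the Lorentzian metrics. It does not cover the Riemannian Schwarzschild instanton.

\section*{Appendix A}
\setcounter{equation}{0}\setcounter{theo}{0}
\renewcommand{\theequation}{A\arabic{equation}}
\renewcommand{\thetheo}{A.\arabic{theo}}
Here we prove the estimate used in Proposition \ref{leave}. It is of the type introduced by Shil'nikov for orbits passing near a saddle. The eigenvalue
$\mu$ is not assumed to be the largest one, and no gap between the unstable eigenvalues is needed.

Put $\delta=1/10$. Let $f$ be a holomorphic vector field near $0\in\C^n$, with $f(0)=0$ and flow $\Phi_\sigma$. Suppose that the spectrum of $A=Df(0)$ lies
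within $\delta/3$ of $\{-1,0,1\}$, and let $E^s,E^c,E^u$ be the corresponding spectral subspaces. Let $Ae=\mu e$, with $|\mu-1|\leq\delta/3$. All of these
may depend holomorphically on parameters near a compact set. The objects constructed below then do so too, and the constants are uniform.

\begin{lemma}\label{saddle}
\begin{itemize}
\item[(i)] There is a unique holomorphic germ $Z(\zeta)=\zeta e+O(\zeta^2)$ with $\mu\zeta Z'(\zeta)=f(Z(\zeta))$.
\item[(ii)] The solutions of
\begin{equation}\label{tan}
\frac{d\z}{d\sigma}=f(\z),\qquad\frac{dv}{d\sigma}=(Df(\z)-\mu)v
\end{equation}
with small $\z$, and with $(\z,v-e)=O(e^{-(1-\delta)\sigma})$, form a complex manifold $\WW$. It is an affine bundle over a manifold $W^s$ tangent to $E^s$,
and its fibre at $0$ is $e+(E^c\oplus E^s)$.
\item[(iii)] Let $\z(d)$ be a bounded holomorphic curve on a fixed disc, with $\z(0)$ small and $(\z(0),\z'(0))\in\WW$. There are constants
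$C,\zeta_*>0$, depending only on the disc and the bounds, such that
\[
\big|\Phi_\sigma(\z(\zeta e^{-\mu\sigma}))-Z(\zeta)\big|\leq Ce^{-\sigma/2}\qquad\mbox{for }\sigma\geq0,\ |\zeta|\leq\zeta_* .
\]
\end{itemize}
\end{lemma}
\pf (i) For $i\geq2$ the coefficient $Z_i$ of $\zeta^i$ satisfies an equation in which $(i\mu-A)Z_i$ is a polynomial in the earlier coefficients. The
inverses of $i\mu-A$ are uniformly bounded, and the series converges by the method of majorants.

(ii) This is the strong stable manifold theorem for (\ref{tan}) at the equilibrium $(0,e)$. The linearisation there is block triangular, with diagonal
blocks $A$ and $A-\mu$. Each eigenvalue has real part either below $-1+2\delta/3$ or above $-2\delta/3$. The Lyapunov--Perron contraction on functions of
size $e^{-(1-\delta)\sigma}$ gives $\WW$, and its holomorphic dependence on parameters. The second equation is linear in $v$, so the fibres are affine.

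(iii) Let $(\z_s(\sigma),v(\sigma))$ be the solution of (\ref{tan}) with initial value $(\z(0),\z'(0))$. For fixed $d$ put $\zeta=de^{\mu\sigma}$, and
consider the approximate solution
\[
Z(\zeta)+\eta,\qquad\eta=\z_s(\sigma)+\zeta\,(v(\sigma)-e).
\]
Its error is $\mathcal R=f(Z+\eta)-f(Z)-d\eta/d\sigma$. On a fixed disc of values of $\zeta$, both $\eta$ and $\mathcal R$ are
$O(e^{-(1-\delta)\sigma})$. By (\ref{tan}) the function $\mathcal R$ and its derivative in $\zeta$ vanish at $\zeta=0$. The Schwarz lemma gives
\[
|\mathcal R|\leq C|\zeta|^2e^{-(1-\delta)\sigma}\leq C|d|^2e^{(1+3\delta)\sigma}.
\]
The difference $D=\Phi_\sigma(\z(d))-Z(\zeta)-\eta$ is $O(d^2)$ at $\sigma=0$, and it satisfies
\[
\frac{dD}{d\sigma}=AD+O\big((|\zeta|+|\eta|+|D|)|D|\big)+\mathcal R .
\]
We have $\|e^{\sigma A}\|\leq Ce^{(1+\delta)\sigma}$, and $\int(|\zeta|+|\eta|)d\sigma$ is bounded for as long as $|\zeta|\leq\zeta_*$. So, for as long as
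$D$ is small and $\int|D|d\sigma\leq1$, the Gronwall inequality gives
\[
|D|\leq C|d|^2e^{(1+3\delta)\sigma}\leq C|\zeta|^2e^{-(1-5\delta)\sigma}.
\]
This bound implies that $|D|$ and $\int|D|d\sigma$ are at most $C\zeta_*^2$. If $\zeta_*$ is small, it therefore persists until $|\zeta|=\zeta_*$. As
$1-5\delta=1/2$, the Lemma follows. \eop

\begin{thebibliography}{99}
\bibitem{BC} L. Bombelli and E. Calzetta, Chaos around a black hole, Class. Quantum Grav. {\bf 9} (1992) 2573--2599.
\bibitem{DT} M. Dunajski and P. Tod, Conformal geodesics on gravitational instantons, arXiv:1906.08375.
\bibitem{F95} H. Friedrich, Einstein equations and conformal structure: existence of anti--de Sitter--type space--times, J. Geom. Phys. {\bf 17} (1995) 125--184.
\bibitem{F98} H. Friedrich, Gravitational fields near space--like and null infinity, J. Geom. Phys. {\bf 24} (1998) 83--163.
\bibitem{F03} H. Friedrich, Conformal geodesics on vacuum space--times, Comm. Math. Phys. {\bf 235} (2003) 513--543, arXiv:gr-qc/0201006.
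\bibitem{FS} H. Friedrich and B. G. Schmidt, Conformal geodesics in general relativity, Proc. Roy. Soc. London A {\bf 414} (1987) 171--195.
\bibitem{GGV} A. Garc\'ia--Parrado G\'omez--Lobo, E. Gasper\'in and J. A. Valiente Kroon, Conformal geodesics in spherically symmetric vacuum spacetimes with cosmological constant, arXiv:1704.05639.
\bibitem{GHW} C. G\'erard, D. H\"afner and M. Wrochna, The Unruh state for massless fermions on Kerr spacetime and its Hadamard property, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 56} (2023) 127--196.
\bibitem{GH} J. Guckenheimer and P. Holmes, {\em Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields}, Springer, 1983.
\bibitem{LV} C. L\"ubbe and J. A. Valiente Kroon, A class of conformal curves in the Reissner--Nordstr\"om spacetime, arXiv:1301.5458.
\bibitem{Marck} J.--A. Marck, Solution to the equations of parallel transport in Kerr geometry; tidal tensor, Proc. Roy. Soc. London A {\bf 385} (1983) 431--438.
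\bibitem{Moser} J. Moser, {\em Stable and Random Motions in Dynamical Systems}, Princeton University Press, 1973.
\bibitem{ON} B. O'Neill, {\em The Geometry of Kerr Black Holes}, A K Peters, 1995.
\bibitem{Paetz} T.--T. Paetz, On the choice of a conformal Gauss gauge near the cylinder representing spatial infinity, arXiv:1902.08170.
\bibitem{Sem} O. Semer\'ak, Extremally accelerated observers in stationary axisymmetric spacetimes, Gen. Rel. Grav. {\bf 30} (1998) 1203--1215.
\bibitem{Tod} P. Tod, Some examples of the behaviour of conformal geodesics, J. Geom. Phys. {\bf 62} (2012) 1778--1792, arXiv:1204.6151.
\bibitem{Zen} A. Zengino\u{g}lu, A conformal approach to numerical calculations of asymptotically flat spacetimes, PhD thesis, arXiv:0711.0873.
\end{thebibliography}
\end{document}
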